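\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{palatino}
\usepackage{algorithm}
\usepackage{algorithmic}
\floatname{algorithm}{Procedure}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\title{Token Sliding on Interval and Split Graphs: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Put $k$ tokens on pairwise non-adjacent vertices of a graph $G$, and allow a token to slide along an edge whenever the tokens remain non-adjacent. These positions and moves form a graph $TS_k(G)$. Bonamy and Bousquet proved that reachability and connectivity in $TS_k(G)$ are decidable in polynomial time when $G$ is an interval graph, and that connectivity is co-NP-hard and co-W[2]-hard when $G$ is a split graph.

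We give short proofs of all three results. For interval graphs, we show that the components of $TS_k(G)$ are in bijection with the sequences of $k$ vertex sets in which each set is a component of the space left by its two neighbors. Both algorithms follow, and so does a polynomial algorithm that counts the components. For split graphs, we give a direct reduction from \textsc{Dominating Set}.
\end{abstract}

\section{Introduction}

In a reconfiguration problem, one moves between the solutions of an instance by small changes. The two basic questions are \emph{reachability} (can one given solution be turned into another?) and \emph{connectivity} (is this so for every pair of solutions?). See~\cite{Heuvel} for a survey. Here the solutions are independent sets.

Let $G=(V,E)$ be a graph on $n$ vertices and let $1\le k\le n$. A \emph{$k$-independent set} is a set of $k$ pairwise non-adjacent vertices, each of which we think of as carrying a token. These sets are the vertices of the graph $TS_k(G)$. Two of them are adjacent when their symmetric difference is an edge of $G$, and we then say that a token \emph{slides} along this edge. Throughout, \emph{component} means connected component, and we identify an induced subgraph with its vertex set.

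This model is due to Hearn and Demaine~\cite{HD}, who showed that reachability is PSPACE-complete on planar graphs. It is also PSPACE-complete on split graphs~\cite{BKLMOS}. Polynomial algorithms are known for cographs~\cite{KMM}, claw-free graphs~\cite{BKW}, trees~\cite{Trees} and block graphs~\cite{FP}. Answering a question of Demaine et al.~\cite{Trees}, Bonamy and Bousquet~\cite{BB} solved reachability on interval graphs. They also showed that connectivity is easy on interval graphs and hard on split graphs. Bria\'nski, Felsner, Hodor and Micek~\cite{BFHM} later found a second reachability algorithm for interval graphs, which outputs a transformation of length $O(kn^2)$. Theirs is the simplest earlier proof that we know of.

\paragraph*{Our contribution.}
We give new proofs of the three theorems of~\cite{BB}.

\begin{theorem}\label{th:hard}
Given a split graph $G$ and an integer $k$, it is co-NP-hard, and co-W[2]-hard with parameter $k$, to decide whether $TS_k(G)$ is connected.
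\end{theorem}

The original proof composes two reductions, passing through domination in so-called non-blocking graphs. Section~\ref{sec:split} uses a single reduction, to a graph on $3n+2$ vertices.

\begin{theorem}\label{th:connec}
There is a polynomial-time algorithm that takes an interval graph $G$ and an integer $k$, and returns the number of components of $TS_k(G)$. In particular, it decides whether $TS_k(G)$ is connected.
\end{theorem}

Only the decision version is proved in~\cite{BB}. To our knowledge the counting version is new.

\begin{theorem}\label{th:reach}
There is a polynomial-time algorithm that takes an interval graph $G$ and two $k$-independent sets $I,J$, and decides whether $TS_k(G)$ contains a path from $I$ to $J$.
\end{theorem}

Both earlier proofs of Theorem~\ref{th:reach} push tokens to extreme positions, and then show that no sequence of moves does better. They do so by induction on the number of tokens, using lemmas that cut and splice reconfiguration sequences. In~\cite{BFHM}, this induction rests on separate routines for one and two tokens and on monotonicity invariants of the main loop. For connectivity, \cite{BB} analyzes a further recursion, over worst-case starting positions.

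We record instead a \emph{set} of positions for each token, subject to a local condition. The sets only grow, so monotonicity is automatic. When they stop growing, no single move can leave them, so nothing has been missed. The whole argument is Lemmas~\ref{lem:order}--\ref{lem:range}, of a few lines each. It has no induction on $k$, never modifies a reconfiguration sequence, and gives Theorems~\ref{th:connec} and~\ref{th:reach} together. It also recovers the $O(kn^2)$ bound of~\cite{BFHM} (Corollary~\ref{cor:length}).

Several ingredients are borrowed. The preservation of the order of the tokens, the graphs $G_u^w$, and the idea of making room for a token by pushing the others away come from~\cite{BB}. The independent sets $P(i,v)$ below are modeled on the \emph{extreme sets} of~\cite{BFHM}, who also decide reachability by comparing canonical objects. What we add is the local description of the components (Theorem~\ref{th:bij}) and its proof.

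Adak, Nanoti and Tale~\cite{ANT} showed that connectivity is co-NP-hard on chordal graphs of clique-tree degree~$4$, and co-W[1]-hard when parameterized by the number of leaves of a clique tree. Our proof uses the linear order of the tokens, and leaves the following unanswered.

\begin{question}
For fixed $\ell$, can the components of $TS_k(G)$ be counted in polynomial time when $G$ is a chordal graph that has a clique tree with at most $\ell$ leaves?
\end{question}

\section{Split graphs}\label{sec:split}

Here we prove Theorem~\ref{th:hard}. A graph is \emph{split} if its vertex set is the disjoint union of a clique and an independent set. Write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. Given $G$ and $k$, \textsc{Dominating Set} asks whether some set of at most $k$ vertices meets $N[v]$ for every $v\in V$. This problem is NP-hard~\cite{GJ}, and W[2]-hard with parameter $k$~\cite{DF}. We may assume that $n\ge k+2$, since the other instances are solvable in polynomial time.

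Take three copies $A=\{a_v\}_{v\in V}$, $B=\{b_v\}_{v\in V}$, $S=\{s_v\}_{v\in V}$ of $V$, and two more vertices $y,z$. Let $G'$ be the split graph with clique $K=A\cup B$, independent set $S\cup\{y,z\}$, and
\[
N_{G'}(s_v)=\{a_u : u\in N_G[v]\}\cup\{b_v\},\qquad N_{G'}(y)=B,\qquad N_{G'}(z)=K.
\]
The vertices of $A\cup S\cup\{z\}$ encode domination as in~\cite{BB}. The set $B$ and the vertex $y$ replace the non-blocking hypothesis used there.

\begin{claim}\label{cl:yes}
If $G$ has a dominating set of size at most $k$, then $TS_{k+2}(G')$ is disconnected.
\end{claim}

\begin{proof}
Enlarge it to a dominating set $D$ of size exactly $k$, and let $I=\{y,z\}\cup\{s_v:v\in D\}$. Every vertex of $K$ has at least two neighbors in $I$, so no token of $I$ can slide. As $|S|\ge k+2$, the set $I$ is not the only vertex of $TS_{k+2}(G')$.
\end{proof}

\begin{claim}\label{cl:no}
If $G$ has no dominating set of size at most $k$, then $TS_{k+2}(G')$ is connected.
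\end{claim}

\begin{proof}
When all tokens are in $S$, a token on $s_u$ can reach any unoccupied $s_v$ along the path $s_u,b_u,b_v,s_v$. So all $(k+2)$-subsets of $S$ lie in one component. It remains to show that, from a $(k+2)$-independent set $I\not\subseteq S$, we can increase the number of tokens in $S$.
\begin{itemize}
\item Suppose that $I$ contains $a_v$ or $b_v$ for some $v$. Then $s_v\notin I$ and no other token is in $K$, so this token can slide to $s_v$.
\item Suppose that $I$ avoids $K$ and contains exactly one of $y,z$. Since $n>k+1$, some $s_v$ is unoccupied. Slide the token on $y$ or $z$ to $b_v$, and apply the first case.
\item Suppose that $I$ avoids $K$ and contains both $y$ and $z$. The $k$ vertices $u$ with $s_u\in I$ fail to dominate some $v\in V$, so $z$ is the only neighbor of $a_v$ in $I$. Slide the token on $z$ to $a_v$, and apply the first case.\qedhere
\end{itemize}
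\end{proof}

The graph $G'$ is built in polynomial time and the new parameter is $k+2$. Claims~\ref{cl:yes} and~\ref{cl:no} therefore prove Theorem~\ref{th:hard}.

\section{Interval graphs}\label{sec:interval}

From now on $G$ is an \emph{interval graph}: its vertices are closed intervals of the real line, and two of them are adjacent when they meet. Such a representation can be computed from $G$ in linear time~\cite{BL}. No other outside result is used in this section.

\subsection{Basic facts}

Write $u\prec v$ if the interval $u$ ends strictly before $v$ starts. This relation is transitive. We use two auxiliary intervals $\bot$ and $\top$, which are not vertices, with $\bot\prec v\prec\top$ for all $v\in V$. Let $G_u^w$ be the subgraph induced by $\{v\in V: u\prec v\prec w\}$.

For a non-empty set $A$ of intervals, let $\lambda(A)$ be the member that ends first and $\rho(A)$ the member that starts last. Ties are broken by a fixed order on $V$.

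We write a $k$-independent set as $(x_1,\dots,x_k)$ with $x_1\prec\dots\prec x_k$, and we put $x_0=\bot$ and $x_{k+1}=\top$. The \emph{$i$-th token} is the one on $x_i$. Tokens cannot overtake each other:

\begin{lemma}\label{lem:order}
If the token on $x_i$ can slide to $v$, then $x_{i-1}\prec v\prec x_{i+1}$.
\end{lemma}

\begin{proof}
The interval $v$ meets $x_i$ but misses $x_{i-1}$ and $x_{i+1}$, which lie on opposite sides of $x_i$.
\end{proof}

\subsection{Layouts}

Let $C=(C_1,\dots,C_k)$ be a sequence of non-empty subsets of $V$, not necessarily disjoint. Put $C_0=\{\bot\}$ and $C_{k+1}=\{\top\}$, and abbreviate $\lambda_i=\lambda(C_i)$ and $\rho_i=\rho(C_i)$. For $1\le i\le k$, the $i$-th \emph{window} of $C$ is
\[
W_i=G_{\lambda_{i-1}}^{\rho_{i+1}}.
\]
By the definition of $\lambda$ and $\rho$, every vertex $v$ satisfies
\begin{equation}\label{eq:window}
v\in W_i\quad\Longleftrightarrow\quad a\prec v\prec b\ \text{ for some } a\in C_{i-1} \text{ and } b\in C_{i+1}.
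\end{equation}
We call $C$ a \emph{layout} if each $C_i$ is a connected subset of $W_i$. A layout is \emph{saturated} if each $C_i$ is a component of $W_i$.

One can think of $C_i$ as the positions found so far for the $i$-th token. The window is the room that this token has when the others step aside as far as they can. Accordingly, for $1\le i\le k$ and $v\in C_i$, let
\[
P(i,v)=(\lambda_1,\dots,\lambda_{i-1},\,v,\,\rho_{i+1},\dots,\rho_k).
\]

\begin{lemma}\label{lem:onecomp}
If $C$ is a layout, then all the $P(i,v)$ are $k$-independent sets, and they lie in a single component of $TS_k(G)$.
\end{lemma}

\begin{proof}
Since $C_j\subseteq W_j$ for every $j$, we have $\lambda_{j-1}\prec\lambda_j$ and $\rho_j\prec\rho_{j+1}$, and also $\lambda_{i-1}\prec v\prec\rho_{i+1}$. So $P(i,v)$ is increasing for $\prec$, hence independent. For fixed $i$, the sets $P(i,v)$ lie in one component, because the $i$-th token can follow any path in the connected set $C_i$. Consecutive values of $i$ give the same component, because
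\begin{equation}\label{eq:link}
P(i,\lambda_i)=P(i+1,\rho_{i+1})
\end{equation}
for $1\le i<k$.
\end{proof}

We denote this component by $\Gamma(C)$. To \emph{expand} a layout at $i$ is to replace $C_i$ by the component of $W_i$ that contains it.

\begin{lemma}\label{lem:expand}
Expanding a layout $C$ at $i$ gives a layout $C'$ with $\Gamma(C')=\Gamma(C)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:window}, enlarging $C_i$ removes no vertex from any window, so $C'$ is a layout. Take any $v\in C_i$. The set $P(i,v)$ depends only on $v$ and on the sets $C_j$ with $j\ne i$. It is therefore the same for $C$ and $C'$, and lies in both $\Gamma(C)$ and $\Gamma(C')$.
\end{proof}

\begin{lemma}\label{lem:range}
If $C$ is a saturated layout, then $C_i=\{x_i : (x_1,\dots,x_k)\in\Gamma(C)\}$ for $1\le i\le k$.
\end{lemma}

\begin{proof}
Every $v\in C_i$ is the $i$-th vertex of $P(i,v)\in\Gamma(C)$. For the other inclusion, say that $(x_1,\dots,x_k)$ \emph{fits} if $x_j\in C_j$ for all $j$. The set $P(1,\lambda_1)\in\Gamma(C)$ fits, so it suffices to show that a single move preserves this property. Suppose that $(x_1,\dots,x_k)$ fits and that the token on $x_j$ slides to $v$. By Lemma~\ref{lem:order}, $x_{j-1}\prec v\prec x_{j+1}$. Thus $v$ is the $j$-th vertex of the new set, and $v\in W_j$ by~\eqref{eq:window}. As $v$ is adjacent to $x_j\in C_j$ and $C_j$ is a component of $W_j$, we get $v\in C_j$.
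\end{proof}

\begin{theorem}\label{th:bij}
The map $\Gamma$ is a bijection from the saturated layouts to the components of $TS_k(G)$. Given a $k$-independent set $I$, the saturated layout $C$ with $I\in\Gamma(C)$ can be computed in polynomial time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:range}, a saturated layout $C$ is determined by $\Gamma(C)$, so the map is injective. Now let $I=(x_1,\dots,x_k)$. The sequence $(\{x_1\},\dots,\{x_k\})$ is a layout with $P(1,x_1)=I$. As long as some $C_i$ is not a component of $W_i$, expand at $i$. Each step takes polynomial time and increases $\sum_{i=1}^k|C_i|$, so we reach a saturated layout $C$ within $kn$ steps. By Lemma~\ref{lem:expand}, $I\in\Gamma(C)$. Since $I$ was arbitrary, the map is also surjective.
\end{proof}

Saturation is a condition on three consecutive sets at a time. This lets us count saturated layouts as walks in a small digraph.

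\begin{proof}[Proof of Theorem~\ref{th:connec}]
Define a digraph whose nodes are the pairs in $(V\cup\{\bot\})\times(V\cup\{\top\})$. For every such pair $(u,w)$ and every component $A$ of $G_u^w$, create an arc
\[
(u,\rho(A))\longrightarrow(\lambda(A),w),
\]
and name it $(u,A,w)$. There are $O(n^3)$ arcs, and they can be listed in polynomial time.

Arcs $(u_1,C_1,w_1),\dots,(u_k,C_k,w_k)$ form a walk exactly when $u_{i+1}=\lambda(C_i)$ and $w_i=\rho(C_{i+1})$ for all $1\le i<k$. If also $u_1=\bot$ and $w_k=\top$, then the sets $C_i$ determine the walk and $G_{u_i}^{w_i}=W_i$ for all $i$, so $(C_1,\dots,C_k)$ is a saturated layout. Conversely, every saturated layout gives such a walk, with arcs $(\lambda_{i-1},C_i,\rho_{i+1})$.

To count these walks, let $f_0(u,w)$ be $1$ if $u=\bot$ and $0$ otherwise, and let $f_{t+1}(q)$ be the sum of $f_t(p)$ over all arcs $p\to q$. By Theorem~\ref{th:bij}, $TS_k(G)$ has exactly $\sum_u f_k(u,\top)$ components. Computing this number takes $O(kn^3)$ additions of integers with $O(k\log n)$ bits.
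\end{proof}

\subsection{Transforming one independent set into another}

\begin{proof}[Proof of Theorem~\ref{th:reach}]
Using Theorem~\ref{th:bij}, compute saturated layouts $C$ and $C'$ with $I\in\Gamma(C)$ and $J\in\Gamma(C')$. By injectivity, $I$ and $J$ lie in the same component if and only if $C=C'$.
\end{proof}

\noindent\textbf{Example.}
It would not be enough to test whether $J$ fits the layout of $I$. Take a path $p,p',c,q',q$, drawn from left to right, and attach two leaves $x\prec y$ to $c$. Starting from $I=(p,q)$, the first token can reach $x$, or the second can reach $y$. So $J=(x,y)$ fits the saturated layout of $I$. Yet no token of $J$ can move, and its own saturated layout is $(\{x\},\{y\})$.

\paragraph*{Running time and number of moves.}
The three theorems are now proved. The expansions may be done in any order, and the back-and-forth order used by Bria\'nski et al.~\cite{BFHM} gives their bound on the number of moves.

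\begin{algorithm}[ht]
\caption{Computing the saturated layout of $I=(x_1,\dots,x_k)$}
\label{alg:saturate}
\begin{algorithmic}
\STATE $C:=(\{x_1\},\dots,\{x_k\})$ and $i:=1$.
\WHILE{$i\le k$}
\IF{$C_i$ is a component of $W_i$}
\STATE $i:=i+1$.
\ELSE
\STATE Expand $C$ at $i$, then set $i:=\max(i-1,1)$.
\ENDIF
\ENDWHILE
\RETURN $C$.
\end{algorithmic}
\end{algorithm}

\begin{corollary}\label{cor:length}
On interval graphs, reachability can be decided in time $O(kn^2)$. Two sets in the same component of $TS_k(G)$ are joined by a sequence of at most $4kn^2$ moves, which can be found in polynomial time.
\end{corollary}

\begin{proof}
Consider Procedure~\ref{alg:saturate}. An expansion at $i$ affects no window other than $W_{i-1}$ and $W_{i+1}$. So after each iteration, $C_j$ is a component of $W_j$ for all $1\le j<i$, and the output is saturated. The quantity $i+2\sum_{j=1}^k|C_j|$ starts at $2k+1$, increases at each iteration, and never exceeds $2kn+k+1$. Hence there are at most $2kn$ iterations. Once the endpoints are sorted, one sweep finds the components of a window, so each iteration takes time $O(n)$.

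To obtain the moves, keep the tokens on a set $P(i,v)$ with $v\in C_i$, for the current $C$ and $i$. Initially this set is $I=P(1,x_1)$, and an expansion at $i$ does not alter it. Just before $i$ increases, slide the $i$-th token along a path of $C_i$ to $\lambda_i$. Just before $i$ decreases, slide it to $\rho_i$. By~\eqref{eq:link}, the tokens then have the required form for the next iteration. This costs fewer than $n$ moves per iteration, and the tokens end on the set $(\lambda_1,\dots,\lambda_k)$ of the saturated layout. By Theorem~\ref{th:bij}, two sets in the same component end on the same set, each after at most $2kn^2$ moves.
\end{proof}

\end{document}
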